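\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SU}{\operatorname{SU}}

\begin{document}

\title[A short proof of ergodicity]{A Short Proof of Ergodicity for
Mapping Class Group Actions on Compact Representation Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Pickrell and Xia:
in genus at least two, for any compact connected Lie group and any
conjugacy classes on the boundary, the mapping class group is ergodic on
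each component of the moduli space of representations.
\end{abstract}
\maketitle

\section{Introduction and Results}

Let $K$ be a compact connected Lie group, and let $\Sigma$ be a compact
connected oriented surface of genus $p$ bounded by circles $c_0,\dots,c_n$.
Write $\Gamma$ for its mapping class group relative to the boundary.
Choose conjugacy classes $C_0,\dots,C_n$ in $K$, put
$C=C_0\times\dots\times C_n$, and consider
$$
X=\Hom_C(\pi_1\Sigma,K)=\{\rho:\rho(c_j)\in C_j\text{ for all }j\}.
$$
The quotient $X/K$ by conjugation carries an action of $\Gamma$ and a
Lebesgue measure class.

\begin{thm}[Pickrell--Xia]\label{main}
If $p>1$, then for every $K$ and every $C$ the action of $\Gamma$ on each
connected component of $X/K$ is ergodic for the Lebesgue class.
\end{thm}

Goldman \cite{Go} proved this when the simple factors of $K$ are locally
isomorphic to $\SU(2)$, and \cite{GX} gives a second proof for $\SU(2)$.
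For general $K$ the only proof we know is the original one, in which
\cite{PX1} treats one boundary circle and \cite{PX2} deduces the rest. The
recent survey \cite{CMS} cites these two papers for the general case, and
Banerjee's work on monodromy groups \cite{Ba} takes the one-holed torus
from \cite{PX1} as an input.

We keep the outline of Pickrell and Xia. Dehn twists are traded for flows,
as in \cite{Go}; one handle is treated for almost every boundary value;
the handles are sewn together; and the boundary classes are dealt with as
in \cite{PX2}. We quote none of their results, and we replace the two hard
steps.

First, \cite[(2.1.24)]{PX1} establishes infinitesimal transitivity on one
handle outside a set of codimension two, using Campbell--Hausdorff
expansions around arbitrary points of $K$. We check it at a single point of
the complexification (Lemma~\ref{lem:rank}). By unique factorization, a
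hypersurface on which it fails is cut out by a polynomial of invariant
modulus, and therefore misses almost every fiber of the commutator map.

Second, the sewing step \cite[(3.10)]{PX1} is supported by two appendices,
on connectedness and on regular values. Here one elementary fact does this
work: the commutator map stays surjective, with critical values in
codimension two, when one argument is confined to a prescribed maximal
torus (Lemma~\ref{lem:comm}).

Beyond the basic theory of compact Lie groups, surfaces and semialgebraic
sets, we use Brouwer's fixed point theorem, the principal
$\mathfrak{sl}_2$, and the factoriality of simply connected groups.

\section{The representation variety and the commutator map}

Put $\kappa(g,h)=[g,h]=ghg^{-1}h^{-1}$. Standard generators
$x_i,y_i,c_j$ of $\pi_1\Sigma$, based at an interior point, identify $X$
with the set of $(g_1,h_1,\dots,g_p,h_p,c)\in K^{2p}\times C$ such that
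$$
[g_1,h_1]\cdots[g_p,h_p]\,c_0\cdots c_n=1 .
$$
We call $(g_i,h_i)$ the $i$th \emph{handle} and put
$g_i'=h_ig_i^{-1}h_i^{-1}$, so that $[g_i,h_i]=g_ig_i'$. We use the
following transformations of $X$, where $i<p$ for $\tau_i$ and coordinates
not shown are fixed:
\begin{align*}
\lambda_i:\ & h_i\mapsto h_ig_i;\\
\mu_i:\ & g_i\mapsto g_ih_i;\\
\tau_i:\ & (h_i,g_{i+1},h_{i+1})\mapsto
 (w^{-1}h_i,\ w^{-1}g_{i+1}w,\ h_{i+1}w), && w=g_i'g_{i+1};\\
\sigma_j:\ & h_p\mapsto w^{-1}h_p,\quad c_l\mapsto w^{-1}c_lw\ \ (l\le j),
 && w=g_p'c_0\cdots c_j .
\end{align*}
They are the Dehn twists along $x_i$, $y_i$ and the simple closed curves
spelled by the words $w$. (Each fixes the relator as a word and conjugates
the $c_l$, so the Dehn--Nielsen--Baer theorem \cite[Theorem 8.8]{FM} also
shows that it comes from $\Gamma$.)

The Lebesgue class of $X$ is that of Hausdorff measure in the top
dimension, and $X/K$ carries its push-forward. Since $K$ is connected, the
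components of $X/K$ are the images of those of $X$. It therefore suffices
to show that a function on a component of $X$ which is invariant under the
twists above is constant a.e. Functions are always bounded and measurable.

Every set whose dimension we count is semialgebraic. We use three facts
without comment \cite{BCR}: the dimension of such a set is at most that of
its image plus the largest dimension of a fiber; a subset of codimension
at least $m$ has codimension at least $m$ in almost every fiber of a
submersion; and a connected manifold stays connected when the closure of a
subset of codimension at least two is removed. We also use Sard's theorem,
and Fubini's theorem along the fibers of submersions.

\emph{Until the last two paragraphs of the paper, $K$ is simply connected},
and hence semisimple. Let $d$ be its dimension and $r$ its rank, and fix a
bi-invariant metric. Tangent vectors are translated to the identity on the
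left. Write $\kk^g$ for the fixed space of $\Ad g$ in the Lie algebra
$\kk$. If $g$ is regular, $T_g$ is the maximal torus containing it.

We recall some standard facts \cite[\S5]{Bo}. The centralizer of every
element of $K$ is connected, and the singular elements have codimension
three. If $\Delta\subset\ft$ is a closed alcove for a maximal torus $T$,
then every $g\in K$ is conjugate to $e^{q(g)}$ for a unique
$q(g)\in\Delta$. The map $q$ is continuous, and smooth on the regular set.
It does not increase the length of paths there, because conjugacy classes
meet maximal tori orthogonally. Hence $q$ is $1$-Lipschitz.

Call a pair $(g,h)$ \emph{irreducible} if $\kk^g\cap\kk^h=0$, and
\emph{good} if in addition $g$ is regular.

\begin{lem}\label{lem:comm}
Let $T$ be any maximal torus of $K$.
\begin{enumerate}
\item[(a)] The map $\kappa$ is a submersion exactly at the irreducible
pairs. Its restriction to $T\times K$ is a submersion at every good pair.
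\item[(b)] We have $\kappa(T\times K)=K$, and every fiber
$M_s=\kappa^{-1}(s)\subset K^2$ is connected.
\item[(c)] The set $E_T$ of commutators of those pairs in $T\times K$ which
are not good has dimension at most $d-2$.
\end{enumerate}
\end{lem}

That $\kappa$ is onto is due to Got\^o \cite{Gt}, and the connectedness of
its fibers is also known \cite[Theorem 7.2]{AMM}. The argument below gives
both at once.

\begin{proof}
(a) Up to an isometry of $\kk$, the differential of $\kappa$ at $(g,h)$ is
$$
(A,A')\longmapsto(\Ad h^{-1}-1)A+(1-\Ad g^{-1})A' .
$$
Its image is $(\kk^g\cap\kk^h)^\perp$. Now let $(g,h)\in T\times K$ be
good, and let $v$ be orthogonal to the image of $\ft\oplus\kk$. Varying
$A'$ gives $v\in\kk^g=\ft$. We may therefore take $A=v$, which gives
$\langle(\Ad h^{-1})v,v\rangle=|v|^2$. So $v\in\kk^h$ as well, and $v=0$.

(b) The equation $[g,h]=s$ says that $hgh^{-1}=s^{-1}g$. For $x\in K$ and
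$g=xe^\xi x^{-1}$ with $\xi\in\Delta$, it has a solution $h$ exactly when
$\xi$ is a fixed point of
$$
\Delta\longrightarrow\Delta,\qquad
\xi\longmapsto q(s^{-1}xe^\xi x^{-1}).
$$
Brouwer's theorem provides a fixed point, and the case $x=1$ is the first
assertion. The map is $1$-Lipschitz, so it fixes the segment between any
two fixed points. Now project the compact set
$$
\{(x,\xi,h)\in K\times\Delta\times K:[xe^\xi x^{-1},h]=s\}
$$
by forgetting first $h$ and then $\xi$. The fibers of the first projection
are cosets of centralizers. The second projection is onto $K$ and has
convex fibers. A continuous surjection of compact Hausdorff spaces with
connected fibers and connected target has connected source. Thus our set
is connected, and it maps onto $M_s$.

(c) The singular $g\in T$ form a set of dimension at most $r-1$. For each
of them, $[g,h]$ lies in a translate of a conjugacy class of dimension at
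most $d-r-2$. If $g\in T$ is regular and $(g,h)$ is reducible, then $g$,
$h$ and $[g,h]$ lie in the centralizer of a nonzero vector of $\ft$. There
are finitely many such subgroups, each of dimension at most $d-2$.
\end{proof}

For $k\in K$ let
$$
N_p(k)=\{(g_1,h_1,\dots,g_p,h_p):[g_1,h_1]\cdots[g_p,h_p]=k\},
$$
and let $N_p^\circ(k)$ be the part where all handles are irreducible.
Suppose $p>1$. By Lemma~\ref{lem:comm} and Sard's theorem, $N_p^\circ(k)$
is a nonempty manifold of dimension $(2p-1)d$, and forgetting any one
handle is a submersion onto a conull subset of $K^{2p-2}$. The next lemma
shows that this manifold carries the Lebesgue class.

\begin{lem}\label{lem:null}
The reducible pairs have codimension at least two in $K^2$. For $p>1$, the
complement of $N_p^\circ(k)$ in $N_p(k)$ has dimension less than $(2p-1)d$.
\end{lem}

\begin{proof}
Everything splits over the simple factors, so let $K$ be simple. A
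reducible pair is conjugate into the centralizer $L$ of some fundamental
weight. Paths in the Dynkin diagram starting at the corresponding node give
$r$ positive roots which are not roots of $L$, so $d-\dim L\ge2r$. Hence
the reducible pairs have dimension at most
$\max_L\,(d-\dim L+2\dim L)\le2d-2r$.

For fixed $g$, the solutions $h$ of $[g,h]=s$ form a coset of the
centralizer of $g$, if there are any. So $\dim M_s\le\dim M_1$. Since
centralizers are connected, each commuting pair lies in a maximal torus,
and $\dim M_1\le d+r$. Now choose one reducible handle, then $p-2$
arbitrary ones, and then the remaining handle, which must lie in a given
$M_s$. The total dimension is at most
$(2d-2r)+2d(p-2)+(d+r)=(2p-1)d-r$.
\end{proof}

The fibers of $X\to C$ are the sets $N_p(k)$ with
$k=(c_0\cdots c_n)^{-1}$. So the points of $X$ with all handles
irreducible form a conull manifold, which submerses onto $C$. Moreover $X$
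is connected, since forgetting one handle maps it onto $K^{2p-2}\times C$
with connected fibers.

\section{Ergodicity}

We begin with one handle. Let $\Lambda$ be the group generated by
$\lambda(g,h)=(g,hg)$ and $\mu(g,h)=(gh,h)$. It preserves each $M_s$. The
following statement is \cite[(2.1.7)]{PX1}.

\begin{thm}\label{thm:one}
For almost every $s\in K$, the action of $\Lambda$ on $M_s$ is ergodic.
\end{thm}

Let $G$ be the complexification of $K$, with Lie algebra $\g$. For
$x\in G$, write
$$
\det(u-\Ad x)=(u-1)^rQ_x(u),\qquad \Pi(x)=Q_x(\Ad x).
$$
The operator $\Pi(x)$ is polynomial in $x$, and real for $x\in K$. If $x$
is regular semisimple, it is a nonzero multiple of the projection onto the
centralizer $\g^x$. If $x\in K$ is singular, it is zero. Let $\V$ consist of
the vector fields
\begin{equation}\label{eq:fields}
(g,h)\mapsto(0,\Pi(g)A),\qquad(g,h)\mapsto(\Pi(h)A,0)\qquad(A\in\kk)
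\end{equation}
on $G^2$, together with all their images under $\Lambda$. These fields are
algebraic. Along $K^2$ they are real, and their flows preserve $\kappa$.
Let $B\subset G^2$ be the set of points where $\V$ spans a complex subspace
of dimension less than $d$. It is Zariski closed and $\Lambda$-invariant.

\begin{lem}\label{lem:rank}
$B\ne G^2$.
\end{lem}

We deduce the theorem first.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The coordinate ring of a simply connected complex semisimple group is a
unique factorization domain \cite{FI,Po}. Its units are constants, since
the group is generated by subgroups isomorphic to $\C$. Apply this to
$G^2$, and write
$$
B=\{P=0\}\cup B',
$$
where $P\ne0$ is squarefree, possibly constant, and $B'$ has codimension at
least two. The group $\Lambda$ permutes the components of $B$ of
codimension one, so it multiplies $P$ by scalars. These scalars have
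modulus one, because $\Lambda$ preserves $K^2$ and $\max_{K^2}|P|>0$. Thus
$|P|^2$ is $\Lambda$-invariant.

The real dimension of the trace of a subvariety of $G^2$ on $K^2$ is at
most its complex dimension. Hence almost every $s$ has these properties:
\begin{itemize}
\item $s$ is a regular value of $\kappa$, so that $M_s$ is a connected
manifold of dimension $d$;
\item for a.e.\ $(g,h)\in M_s$, each of $g$ and $h$ generates a dense
subgroup of a maximal torus;
\item $\dim(B\cap M_s)\le d-1$ and $\dim(B'\cap M_s)\le d-2$.
\end{itemize}
Fix such an $s$, and let $f$ be a $\Lambda$-invariant function on $M_s$.
The part of $M_s$ where $g$ is regular is fibered by the tori
$\{g\}\times hT_g$, and $\lambda$ is an ergodic translation of almost every
one of them. So $f$ is a.e.\ constant on almost every such torus. The flows
of the first family in \eqref{eq:fields} move points within these tori, and
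therefore preserve $f$. The same argument with $\mu$ covers the second
family. As $f$ is $\Lambda$-invariant, it is preserved by the flow of every
field in $\V$. These fields span the tangent spaces of $M_s\setminus B$.
There $df=0$ as a distribution, so \emph{$f$ is locally constant a.e.\ on
$M_s\setminus B$.}

Apply this conclusion to the smooth function $|P|^2$. Its differential
along $M_s$ vanishes on the dense set $M_s\setminus B$, so it is constant
on $M_s$. The constant is not zero, since $P\ne0$ off $B$. Hence
$B\cap M_s=B'\cap M_s$ has codimension at least two, and $M_s\setminus B$
is connected. So every invariant $f$ is constant a.e.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Let $g$ generate a dense subgroup of a maximal torus $T\subset K$, and put
$\hh=\ft\otimes\C$. Let $V\subset\g\oplus\g$ be the span of $\V$ at
$(g,h)$, where $h\in G$ is still to be chosen. The first family in
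\eqref{eq:fields} gives $V\supset0\oplus\hh$. Pulling back the second
family by $\lambda^m$ shows that the first projection of $V$ contains the
image of $\Pi(hg^m)$, for every integer $m$. By Zariski density it contains
the image of $\Pi(ht)$ for every $t\in\exp\hh$. So it is enough to find $h$
for which the centralizers of the regular semisimple elements $ht$ span a
space of dimension at least $d-r$. (This reduction is as in
\cite[(2.1.32)--(2.1.33)]{PX1}.)

For $Y\in\g$, let $W(Y)$ be the span of the centralizers $\g^{Y+H}$, over
all $H\in\hh$ for which $Y+H$ is regular semisimple. For such an $H$ and
small $\epsilon\ne0$, the element
$e^{\epsilon Y}e^{\epsilon H}=\exp\bigl(\epsilon(Y+H+O(\epsilon))\bigr)$
is regular semisimple, and its centralizer tends to $\g^{Y+H}$. Finitely
many $H$ suffice to span $W(Y)$. Taking $h=e^{\epsilon Y}$, we are reduced
to finding $Y$ with $\dim W(Y)\ge d-r$. We make two observations. Write
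$Y_\alpha$ for the component of $Y$ in the root space $\g_\alpha$.

(i) \emph{For every $Y$ and every root $\beta$, the space $W(Y)$ contains
$Y_\beta+Y_{-\beta}$.} Let $H,H'\in\hh$ with $H$ regular. The centralizers
of $H+\epsilon Y$ vary smoothly for small $\epsilon$, so they contain a
curve $H'+\epsilon U+O(\epsilon^2)$. For $\epsilon\ne0$ this curve lies in
$\g^{Y+H/\epsilon}\subset W(Y)$. Hence $\hh\subset W(Y)$ and $U\in W(Y)$.
To first order the commutation relation reads $[H,U]+[Y,H']=0$, so
$$
\sum_\alpha\frac{\alpha(H')}{\alpha(H)}\,Y_\alpha\in W(Y).
$$
Multiply by $\beta(H)$, and let $H$ tend to a point of $\ker\beta$ on no
other root hyperplane. The limit is $\beta(H')(Y_\beta+Y_{-\beta})$.

(ii) \emph{If $Y_+$ is a sum of nonzero root vectors, one for each simple
root, then $W(Y_+)$ contains the Borel subalgebra $\fb$.} Let $H_0\in\hh$
take the value $1$ on every simple root. Then $H_0$ is regular and
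$\exp(-u\ad Y_+)H_0=H_0+uY_+$. So for $u\ne0$ the element $Y_++H_0/u$ is
regular semisimple, with centralizer $\exp(-u\ad Y_+)\hh$. Expanding in $u$
gives $W(Y_+)\supset(\ad Y_+)^m\hh$ for all $m\ge0$. Now $Y_+$ and $2H_0$
belong to the principal $\mathfrak{sl}_2$-triple \cite{Ko}. Its weights on
$\g$ are even, the zero weight space is $\hh$, and the nonnegative weight
spaces add up to $\fb$. Hence the spaces $(\ad Y_+)^m\hh$ span $\fb$. (This
computation is familiar from the method of shifting the argument
\cite{MF}.)

Let $Y_-$ be a sum of nonzero root vectors, one for each negative root, and
take $Y=Y_++\delta Y_-$ with $\delta\ne0$ small. By (i), $W(Y)$ contains
$\g_{-\beta}$ for every positive root $\beta$ which is not simple. By (ii)
and the continuity of regular centralizers, $W(Y)$ also contains a subspace
close to $\fb$. Such a subspace meets the sum of these $\g_{-\beta}$
trivially, and together they have dimension $d-r$.
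\end{proof}

We now pass from almost every boundary value to every boundary value. The
resulting statement is \cite[(3.1)]{PX1}.

\begin{thm}\label{thm:all}
For $p>1$ and every $k\in K$, the twists $\lambda_i,\mu_i,\tau_i$ generate
an ergodic action on $N_p(k)$.
\end{thm}

The essential case is that of two handles.

\begin{lem}\label{lem:sew}
Let $k\in K$, and let $F$ be a function on $K$ such that
\begin{equation}\label{eq:sew}
F([g,h])=F([g,z^{-1}h])\quad\text{for a.e. }(g,h,z,y)\in N_2(k).
\end{equation}
Then $F$ is constant a.e.
\end{lem}

To deduce the theorem, let $f$ be an invariant function on $N_p(k)$, and
put $s_i=[g_i,h_i]$ and $u_i=s_1\cdots s_i$. The map
$(u_1,\dots,u_{p-1})$ is a submersion on $N_p^\circ(k)$. Almost every fiber
is a product $M_{s_1}\times\dots\times M_{s_p}$, on which $\Lambda^p$ is
ergodic by Theorem~\ref{thm:one}. So $f$ is a function of
$u_1,\dots,u_{p-1}$. The twist $\tau_i$ fixes $u_l$ for $l\ne i$, and it
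replaces $s_i$ by
$$
[g_i,w^{-1}h_i]=[g_i,g_{i+1}^{-1}h_ig_i]=[g_i,g_{i+1}^{-1}h_i].
$$
Freeze all handles but the $i$th and the $(i+1)$st. For almost every way of
doing so, Lemma~\ref{lem:sew} applies, with the frozen value of
$s_is_{i+1}$ in the role of $k$. It shows that $f$ does not depend on
$u_i$. This holds for each $i$, so $f$ is constant.

\begin{proof}[Proof of Lemma~\ref{lem:sew}]
Let $\Omega\subset K^2$ be the set of good pairs $(g,h)$ such that
$$
[g,h]^{-1}k\notin E_{hT_gh^{-1}} .
$$
We claim that its complement has codimension at least two. For the pairs
which are not good, this follows from Lemma~\ref{lem:null}. For the others,
use the coordinates $(a,b)=(hgh^{-1},h^{-1})$. These preserve goodness, and
the excluded condition becomes $[a,b]k\in E_{T_a}$. For each maximal torus
$T$, the good pairs in $T\times K$ which satisfy it have dimension at most
$d+r-2$, by Lemma~\ref{lem:comm}(a) and (c). The maximal tori form a family
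of dimension $d-r$, and the claim follows.

Thus almost every $g$ is regular and has two further properties. The slice
$\Omega_g=\{h:(g,h)\in\Omega\}$ contains a connected conull open subset of
$K$, and \eqref{eq:sew} holds a.e.\ on the manifold
$N_g=\{(h,z,y):(g,h,z,y)\in N_2^\circ(k)\}$. Fix such a $g$, and put
$T=T_g$ and $\Phi(h)=F([g,h])$. Note that $\Phi(ht)=\Phi(h)$ for $t\in T$.

Let $h_0\in\Omega_g$. By Lemma~\ref{lem:comm}(b), the equation
$[g,h_0][z_0,y_0]=k$ has a solution with $z_0=h_0t_0h_0^{-1}$ and
$t_0\in T$. By the definition of $\Omega$, the pair $(z_0,y_0)$ is good.
Consider the equation
$$
[g,h]\,[ht\tilde h^{-1},y]=k,\qquad
(h,\tilde h,t,y)\in K\times K\times T\times K,
$$
near its solution $(h_0,h_0,t_0,y_0)$. By Lemma~\ref{lem:comm}(a) for the
torus $h_0Th_0^{-1}$, the derivative of the left side in $(t,y)$ is
surjective at this point. So the nearby solutions form a manifold $S$, and
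$(h,\tilde h):S\to K^2$ is a submersion. On the other hand, replacing the
variable $\tilde h$ by $z=ht\tilde h^{-1}$ identifies $S$ with an open
subset of $N_g\times T$. Hence, a.e.\ on $S$,
$$
\Phi(h)=\Phi(z^{-1}h)=\Phi(\tilde ht^{-1})=\Phi(\tilde h).
$$
So $\Phi(h)=\Phi(\tilde h)$ for a.e.\ $(h,\tilde h)$ near $(h_0,h_0)$. That
is, $\Phi$ is constant a.e.\ near $h_0$, and by connectedness it is
constant a.e.\ on $K$.

We have shown that $F([g,h])=\Psi(g)$ a.e.\ for some function $\Psi$. Since
$[gh,h]=[g,h]$, we get $\Psi(gh)=\Psi(g)$ for a.e.\ $(g,h)$, so $\Psi$ is
constant a.e. As almost every point of $K$ is a regular value taken by
$\kappa$, the same holds for $F$.
\end{proof}

We turn to the boundary. Let $f$ be a function on $X$ invariant under all
the twists. By Theorem~\ref{thm:all} on the fibers of $X\to C$, we have
$f=F(c)$. For fixed $c$ and $j$, the word $w=g_p'c_0\cdots c_j$ defines a
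submersion from $N_p^\circ(k)$ onto a conull subset of $K$, as one sees by
first forgetting the first handle. Invariance under $\sigma_j$ therefore
gives
$$
F(w^{-1}c_0w,\dots,w^{-1}c_jw,c_{j+1},\dots,c_n)=F(c)
$$
for a.e.\ $(w,c)\in K\times C$. By continuity of the action on $L^1(C)$,
this holds in $L^1(C)$ for every $w$. As $j$ and $w$ vary, these
conjugations generate the transitive action of $K^{n+1}$ on $C$. So $F$ is
constant, and the theorem is proved for simply connected $K$.

Next let $K=K'\times Z$, with $K'$ simply connected and $Z$ a torus. If $X$
is nonempty, it is the connected space $X'\times Z^{2p}$, where $X'$ is a
representation variety for $K'$. Each of the coordinates $g_i,h_i$ is a
submersion on a conull open manifold in $X$, so it almost everywhere
generates a dense subgroup of a maximal torus of $K$. That torus contains
$Z$. As in the proof of Theorem~\ref{thm:one}, a function invariant under
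$\lambda_i$ and $\mu_i$ is then unchanged when $h_i$ or $g_i$ is multiplied
by an element of $Z$. So an invariant function on $X$ comes from one on
$X'$, and is constant.

Finally, an arbitrary $K$ is the quotient of a group $\tilde K=K'\times Z$
of this kind by a finite central subgroup $D$. Lift each $C_j$ to a
conjugacy class $\tilde C_j$ of $\tilde K$. The preimage of $X$ in
$\tilde K^{2p}\times\prod_j\tilde C_j$ is a finite covering of $X$. It is
the disjoint union of the sets $\tilde X_\delta$, $\delta\in D$, on which
the relator equals $\delta$. Each $\tilde X_\delta$ is the representation
variety of $\tilde K$ for the classes
$\delta^{-1}\tilde C_0,\tilde C_1,\dots,\tilde C_n$. If it is nonempty, it
is connected and the twists are ergodic on it. The images of these sets are
therefore the components of $X$. Mapping classes preserve each of them, and
the covering respects the twists and the Lebesgue class. This completes the
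proof of Theorem~\ref{main}. \qed

\begin{thebibliography}{AMM}

\bibitem[AMM]{AMM} A. Alekseev, A. Malkin and E. Meinrenken,
\emph{Lie group valued moment maps}, J. Differential Geom. \textbf{48}
(1998), 445--495.

\bibitem[Ba]{Ba} I. Banerjee, \emph{Monodromy action on character varieties
for Lefschetz pencils}, arXiv:2608.01700.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy,
\emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem[Bo]{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie,
Chapitre 9}, Masson, 1982.

\bibitem[CMS]{CMS} D. Chasteen-Boyd, S. Maloni and S. Schlich,
\emph{Dynamics and geometry of character varieties for surface groups},
arXiv:2607.06473.

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A Primer on Mapping Class
Groups}, Princeton University Press, 2012.

\bibitem[FI]{FI} R. Fossum and B. Iversen, \emph{On Picard groups of
algebraic fibre spaces}, J. Pure Appl. Algebra \textbf{3} (1973), 269--280.

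\bibitem[Go]{Go} W. M. Goldman, \emph{Ergodic theory on moduli spaces},
Ann. of Math. \textbf{146} (1997), 475--507.

\bibitem[GX]{GX} W. M. Goldman and E. Z. Xia, \emph{Ergodicity of mapping
class group actions on $\SU(2)$-character varieties}, in Geometry,
Rigidity, and Group Actions, University of Chicago Press, 2011, 591--608.

\bibitem[Gt]{Gt} M. Got\^o, \emph{A theorem on compact semi-simple groups},
J. Math. Soc. Japan \textbf{1} (1949), 270--272.

\bibitem[Ko]{Ko} B. Kostant, \emph{The principal three-dimensional subgroup
and the Betti numbers of a complex simple Lie group}, Amer. J. Math.
\textbf{81} (1959), 973--1032.

\bibitem[MF]{MF} A. S. Mishchenko and A. T. Fomenko, \emph{Euler equations
on finite-dimensional Lie groups}, Math. USSR-Izv. \textbf{12} (1978),
371--389.

\bibitem[PX1]{PX1} D. Pickrell and E. Z. Xia, \emph{Ergodicity of mapping
class group actions on representation varieties, I. Closed surfaces},
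Comment. Math. Helv. \textbf{77} (2002), 339--362. Numbers cited are those
of arXiv:math/0006098.

\bibitem[PX2]{PX2} D. Pickrell and E. Z. Xia, \emph{Ergodicity of mapping
class group actions on representation varieties, II. Surfaces with
boundary}, Transform. Groups \textbf{8} (2003), 397--402.

\bibitem[Po]{Po} V. L. Popov, \emph{Picard groups of homogeneous spaces of
linear algebraic groups and one-dimensional homogeneous vector bundles},
Math. USSR-Izv. \textbf{8} (1974), 301--327.

\end{thebibliography}

\end{document}
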